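\documentclass[11pt]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Kida's formula for graphs, one layer at a time]{Kida's formula for graphs, one layer at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray and Valli\`eres determined how the Iwasawa $\lambda$-invariant of a $\Z_\ell$-tower of graphs with $\mu=0$ changes under pullback along a Galois cover of $\ell$-power degree. We give a short proof of their theorem from the matrix-tree theorem and two changes of basis. The proof needs no $L$-functions, power series or Iwasawa modules, and no reduction to covers of prime degree. It gives an identity between numbers of spanning trees at every layer of the tower, which becomes Kida's formula when the layer is high enough.
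\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an unramified cover of compact Riemann surfaces, the quantity $2g-2$, where $g$ is the genus, is multiplied by the degree. The Riemann--Hurwitz formula adds a correction for each branch point. Kida \cite{Kida} found a law of the same shape in number theory. It concerns Galois $\ell$-extensions of CM fields with $\mu^-=0$, and the Iwasawa invariant $\lambda^-$ takes the place of the genus. Other proofs of Kida's formula were later given by Iwasawa \cite{Iwasawa} and Sinnott \cite{Sinnott}.

This note concerns the version for finite graphs. Fix a prime $\ell$, and write $\kappa(X)$ for the number of spanning trees of a graph $X$. A \emph{$\Z_\ell$-tower} is a sequence of unramified covers of connected graphs
\begin{equation}\label{tower}
X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots
\end{equation}
in which $X_n/X$ is Galois and cyclic of degree $\ell^n$. Its \emph{Iwasawa invariants} are the integers $\mu_X,\lambda_X\geq 0$ and $\nu_X$ such that
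\begin{equation}\label{growth}
\ord_\ell\kappa(X_n)=\mu_X\ell^n+\lambda_Xn+\nu_X\qquad\text{for all large }n.
\end{equation}
Their existence is due to Gonet \cite{Gonet} and to McGown and Valli\`eres \cite[Theorem 6.1]{MV}. We give a new proof of the following result.

\begin{lthm}[{Ray--Valli\`eres \cite[Theorem A]{RV}}]\label{thmA}
Consider a $\Z_\ell$-tower \eqref{tower} and a Galois cover $p:Y\to X$ whose degree is a power of $\ell$. Suppose that every $Y_n:=Y\times_XX_n$ is connected, and let $\mu_Y,\lambda_Y$ be the invariants of the $\Z_\ell$-tower $(Y_n)$. Then $\mu_X$ vanishes exactly when $\mu_Y$ does, and when they vanish,
\[
\lambda_Y+1=[Y:X](\lambda_X+1).
\]
\end{lthm}

The statement in \cite{RV} also requires $X$ to have nonzero Euler characteristic. We shall not use this hypothesis.

Two methods of proof are known to us, and each begins by identifying $\mu$ and $\lambda$ with the invariants of an auxiliary object. Ray and Valli\`eres, following Sinnott, use an $\ell$-adic power series. They reduce to the case $[Y:X]=\ell$, factor the series of $Y$ by the Artin formalism for Artin--Ihara $L$-functions and an interpolation argument, and compare the factors by a congruence. Kataoka \cite[\S 8.2]{K1}, \cite[\S 4]{K2} uses the inverse limit of the $\ell$-adic Picard groups. This is a torsion Iwasawa module of projective dimension at most one, which he shows to be free over $\Z_\ell[\Gal(Y/X)]$ when $\mu=0$. There are also extensions of Theorem \ref{thmA} to branched covers, weighted graphs and towers of higher rank \cite{K2,AMT,K3}, and a version for Bowen--Franks groups \cite{Murakami}.

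Our proof uses \eqref{growth} only as the definition of the invariants. We compare the numbers of spanning trees directly, through the integers
\[
\delta_n(X):=\ord_\ell\frac{\ell\,\kappa(X_n)}{\kappa(X_{n-1})},\qquad
\delta_n(Y):=\ord_\ell\frac{\ell\,\kappa(Y_n)}{\kappa(Y_{n-1})},\qquad
\varphi_n:=\ell^n-\ell^{n-1}.
\]

\begin{lthm}\label{thmB}
In the setting of Theorem \ref{thmA}, and with no condition on the $\mu$-invariants, one has for every $n\geq1$
\begin{equation}\label{layer}
\min\{\delta_n(Y),\,\varphi_n\}=\min\{[Y:X]\,\delta_n(X),\,\varphi_n\}.
\end{equation}
\end{lthm}

Theorem \ref{thmA} follows by letting $n$ grow. The reason for \eqref{layer} is that $\delta_n(X)$ is the valuation of a determinant in the $\ell^n$-th cyclotomic ring, in which $\ell$ has valuation $\varphi_n$. Modulo $\ell$, the matrix attached to $Y$ can be made block triangular, with $[Y:X]$ copies of the matrix attached to $X$ on its diagonal.

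\begin{remark}
The ingredients are not new. Formula \eqref{kronecker} for the Laplacian of a cover is classical; see \cite{CK} for a general treatment. Proposition \ref{norm} is a form of the product formula \cite[Equation (7)]{Vallieres}. Deducing Kida's formula from a congruence is the idea of \cite{Sinnott} and \cite{RV}, and the power series case of Proposition \ref{congruence} is implicit in \cite{RV}. Triangularizing a representation modulo a prime is a familiar way to obtain congruences for twisted Alexander polynomials \cite{BF,MS,IMS}. What we add is the observation that these elementary facts suffice once one works at a single layer. We have not seen the resulting identity \eqref{layer} elsewhere.
\end{remark}

\emph{Organization:} Notation and standard facts are fixed in \S\ref{prelim}. The two changes of basis are carried out in \S\ref{laplacian}. In \S\ref{kida} we deduce both theorems and work out an example.

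\section{Preliminaries}\label{prelim}

\subsection{Graphs and their Laplacians}
Graphs are finite, and may have loops and parallel edges. A graph $X$ has a vertex set $V_X$ and a set $\E_X$ of directed edges. Each $e\in\E_X$ has an origin $o(e)$, a terminus $t(e)$ and a reverse $\bar e\neq e$. Let $D$ be the diagonal matrix whose entry at $v\in V_X$ counts the directed edges with origin $v$. Let $M_e$ be the $V_X\times V_X$ matrix with a $1$ in position $(o(e),t(e))$ and zeros elsewhere. For a function $w$ from $\E_X$ to a commutative ring, put
\[
Q_X(w):=D-\sum_{e\in\E_X}w(e)M_e .
\]
Thus $Q_X:=Q_X(1)$ is the usual Laplacian. We use the matrix-tree theorem in the following form \cite[\S 1.3]{BH}: \emph{if $X$ is connected, then $0$ is a simple eigenvalue of $Q_X$, and the product of the other eigenvalues is $|V_X|\,\kappa(X)$.}

\subsection{Galois covers and voltage assignments}\label{voltage}
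A \emph{cover} is a morphism of graphs that is surjective on vertices and maps the edges leaving any vertex bijectively onto the edges leaving its image. A cover of connected graphs is \emph{Galois} if its deck group acts transitively, and hence simply transitively, on each fiber.

Let $G$ be a finite group and let $\beta:\E_X\to G$ satisfy $\beta(\bar e)=\beta(e)^{-1}$. The derived cover $X(G,\beta)$ has vertex set $V_X\times G$ and directed edge set $\E_X\times G$. Its edge $(e,\sigma)$ runs from $(o(e),\sigma)$ to $(t(e),\sigma\beta(e))$ and has reverse $(\bar e,\sigma\beta(e))$.

Every Galois cover $Y/X$ with group $G$ has this form \cite[Chapter 2]{GT}. Indeed, choose a vertex $\tilde v$ above each $v\in V_X$, let $\tilde e$ be the lift of $e$ leaving $\widetilde{o(e)}$, and define $\beta$ by $t(\tilde e)=\beta(e)\widetilde{t(e)}$. Then $(v,\sigma)\mapsto\sigma\tilde v$ and $(e,\sigma)\mapsto\sigma\tilde e$ identify $X(G,\beta)$ with $Y$.

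\subsection{Layers and their pullbacks}\label{pullbacks}
Fix $n\geq1$ in the tower \eqref{tower}. By the Galois correspondence, $X_{n-1}$ is the quotient of $X_n$ by the unique subgroup of order $\ell$ in $\Gal(X_n/X)$. So one function $\alpha:\E_X\to\Z/\ell^n\Z$ describes both layers:
\begin{equation}\label{Xlayers}
X_i=X(\Z/\ell^i\Z,\ \alpha\bmod\ell^i)\qquad(i=n-1,\,n).
\end{equation}
For a cover $p:Y\to X$, the vertices and edges of $Y_i=Y\times_XX_i$ are by definition the pairs $(y,(p(y),a))$, where $y$ is a vertex or edge of $Y$ and $a\in\Z/\ell^i\Z$. Dropping the redundant entry $p(y)$ gives
\begin{equation}\label{Ylayers}
Y_i=Y(\Z/\ell^i\Z,\ \alpha\circ p\bmod\ell^i)\qquad(i=n-1,\,n).
\end{equation}
In particular, the graphs $Y_n$ form a $\Z_\ell$-tower if they are all connected.

\section{The Laplacian of a Galois cover}\label{laplacian}

Let $q:Z=X(G,\beta)\to X$ be a derived cover. For $\tau\in G$, let $P(\tau)$ be the $G\times G$ permutation matrix with ones in the positions $(\sigma,\sigma\tau)$, so that $P$ is the regular representation of $G$. The matrices $M_{(e,\sigma)}$ of the lifts of an edge $e$ add up to the Kronecker product $P(\beta(e))\otimes M_e$. Hence
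\begin{equation}\label{kronecker}
Q_Z(w\circ q)=I\otimes D-\sum_{e\in\E_X}w(e)\,P(\beta(e))\otimes M_e .
\end{equation}
We use this formula twice. For the tower we diagonalize $P$ over $\mathbb{C}$, and for the cover $Y/X$ we triangularize it over $\F_\ell$.

Let $\zeta\in\mathbb{C}$ be a primitive $\ell^n$-th root of unity. The ideal $\fl=(1-\zeta)$ is the only prime of $\Z[\zeta]$ above $\ell$. It has residue field $\F_\ell$, and $\ord_\fl(\ell)=\varphi_n$ \cite[Chapter I, Lemma 10.1]{Neukirch}. In particular, $\ord_\ell N(h)=\ord_\fl h$ for nonzero $h\in\Z[\zeta]$, where $N$ is the norm from $\Q(\zeta)$ to $\Q$.

\begin{proposition}\label{norm}
If $X_{n-1}$ and $X_n$ are connected and given by \eqref{Xlayers}, then
\[
\delta_n(X)=\ord_\fl\det Q_X(\zeta^\alpha).
\]
\end{proposition}

\begin{proof}
For $G=\Z/\ell^i\Z$, the vectors $(\xi^\sigma)_{\sigma\in G}$ with $\xi^{\ell^i}=1$ form a basis of $\mathbb{C}^G$, and $P(\tau)$ multiplies the vector attached to $\xi$ by $\xi^\tau$. By \eqref{kronecker} with $w=1$, the Laplacian $Q_{X_i}$ is therefore similar to the direct sum of the matrices $Q_X(\xi^\alpha)$ with $\xi^{\ell^i}=1$. So the eigenvalues of $Q_{X_n}$ are those of $Q_{X_{n-1}}$ together with those of the $Q_X(\xi^\alpha)$ for $\xi$ of order exactly $\ell^n$. As $|V_{X_n}|=\ell\,|V_{X_{n-1}}|$, the matrix-tree theorem gives
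\[
\frac{\ell\,\kappa(X_n)}{\kappa(X_{n-1})}
=\prod_{\xi\text{ of order }\ell^n}\det Q_X(\xi^\alpha)
=N\big(\det Q_X(\zeta^\alpha)\big).
\]
Now take $\ord_\ell$ of both sides.
\end{proof}

\begin{proposition}\label{congruence}
Let $p:Y\to X$ be a Galois cover whose group $G$ is an $\ell$-group. For every function $w$ from $\E_X$ to a commutative $\F_\ell$-algebra,
\[
\det Q_Y(w\circ p)=\big(\det Q_X(w)\big)^{|G|}.
\]
\end{proposition}

\begin{proof}
When $G$ acts linearly on a nonzero finite $\F_\ell$-vector space, counting orbits shows that the number of fixed vectors is divisible by $\ell$, so some nonzero vector is fixed. Applying this to $\F_\ell^G$ and its successive quotients, we find an invertible matrix $C$ over $\F_\ell$ such that every $CP(\tau)C^{-1}$ is upper triangular with ones on the diagonal. Write $Y=X(G,\beta)$. Conjugation by $C\otimes I$ makes \eqref{kronecker} block upper triangular, and each of its $|G|$ diagonal blocks is $D-\sum_ew(e)M_e=Q_X(w)$.
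\end{proof}

\section{Kida's formula for graphs}\label{kida}

\subsection{Proofs of the main results}
Put $d=[Y:X]$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $n\geq1$, take $\alpha$ as in \S\ref{pullbacks}, and set
\[
h_X=\det Q_X(\zeta^\alpha),\qquad h_Y=\det Q_Y(\zeta^{\alpha\circ p}).
\]
Proposition \ref{norm}, applied to \eqref{Xlayers} and to \eqref{Ylayers}, gives $\ord_\fl h_X=\delta_n(X)$ and $\ord_\fl h_Y=\delta_n(Y)$. Proposition \ref{congruence} for the algebra $\Z[\zeta]/\ell\Z[\zeta]$ gives $h_Y\equiv h_X^d\pmod{\ell}$. Hence the ideals $(h_Y,\ell)$ and $(h_X^d,\ell)$ of $\Z[\zeta]$ are equal. Their valuations at $\fl$ are the two sides of \eqref{layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{growth}, we have $\delta_n(X)=\mu_X\varphi_n+\lambda_X+1$ for large $n$, and likewise for $Y$. So for large $n$ the two sides of \eqref{layer} are
\[
\begin{cases}\lambda_Y+1&\text{if }\mu_Y=0,\\ \varphi_n&\text{if }\mu_Y\geq1,\end{cases}
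\qquad\text{and}\qquad
\begin{cases}d(\lambda_X+1)&\text{if }\mu_X=0,\\ \varphi_n&\text{if }\mu_X\geq1.\end{cases}
\]
They are equal and $\varphi_n\to\infty$. Therefore $\mu_X=0$ if and only if $\mu_Y=0$, and in that case $\lambda_Y+1=d(\lambda_X+1)$.
\end{proof}

\begin{remark}
The statement of Theorem \ref{thmA} presupposes \eqref{growth}. For completeness, we note that \eqref{growth} also follows from Proposition \ref{norm}, by the power series argument of \cite{MV}. Choosing the vertices $\tilde v$ of \S\ref{voltage} compatibly along the tower gives one function $\alpha:\E_X\to\varprojlim\Gal(X_n/X)\simeq\Z_\ell$ for all layers. The series $f_X=\det Q_X((1+T)^\alpha)\in\Z_\ell[[T]]$ satisfies $f_X(\zeta-1)=h_X\neq0$ and $f_X(0)=0$. Thus $f_X=\ell^m(T^kU+\ell F)$ with $m\geq0$, $k\geq1$ and $U,F\in\Z_\ell[[T]]$, where $U$ is a unit. Once $\varphi_n>k$, this gives $\delta_n(X)=m\varphi_n+k$. Summing over $n$ yields \eqref{growth} with $\mu_X=m$ and $\lambda_X=k-1$.

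This description of the invariants is the starting point of the proof in \cite{RV}. If one grants it, then Proposition \ref{congruence} alone proves Theorem \ref{thmA}, since it gives $f_Y=f_X^d$ in $\F_\ell[[T]]$.
\end{remark}

\subsection{An example}
Neither the truncation in Theorem \ref{thmB} nor the condition $\mu=0$ in Theorem \ref{thmA} can be removed.

\begin{example}
Let $\ell=2$, and let $X$ have one vertex and loops $s_0,s_1,\dots,s_a$, where $a\geq1$. Define a tower by $\alpha(s_0)=0$ and $\alpha(s_i)=1$ for $i\geq1$. Define $Y=X(\Z/2\Z,\beta)$ by $\beta(s_0)=1$ and $\beta(s_i)=0$ for $i\geq1$. Each $Y_n$ is connected, because the pairs $(\beta(s_i),\alpha(s_i))$ generate $\Z/2\Z\times\Z/2^n\Z$. The element $u=2-\zeta-\zeta^{-1}$ has $\ord_\fl u=2$, and
\[
h_X=au,\qquad h_Y=\det\begin{pmatrix}au+2&-2\\-2&au+2\end{pmatrix}=au(au+4).
\]

For $a=1$, we find $\delta_n(X)=2$ for all $n\geq 1$ and $\delta_n(Y)=4$ for $n\geq2$. Hence $\mu_X=\mu_Y=0$, $\lambda_X=1$ and $\lambda_Y=3$, in agreement with Theorem \ref{thmA}. At $n=1$ we have $u=4$, so $\delta_1(Y)=5\neq2\delta_1(X)$.

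For $a=4$, we have $h_X=4u$ and $h_Y=16u(u+1)$. Hence $\mu_X=2$, $\mu_Y=4$ and $\lambda_X=\lambda_Y=1$, so that $\lambda_Y+1\neq2(\lambda_X+1)$.
\end{example}

\begin{thebibliography}{AMT24}

\bibitem[AMT24]{AMT} T.~Adachi, K.~Mizuno and S.~Tateno, \emph{Iwasawa theory for weighted graphs}, arXiv:2412.01612.

\bibitem[BF12]{BF} H.~U.~Boden and S.~Friedl, \emph{Metabelian $\mathrm{SL}(n,\mathbb{C})$ representations of knot groups IV: twisted Alexander polynomials}, arXiv:1209.4244.

\bibitem[BH12]{BH} A.~E.~Brouwer and W.~H.~Haemers, \emph{Spectra of graphs}, Universitext, Springer, 2012.

\bibitem[CK20]{CK} D.~Cimasoni and A.~Kassel, \emph{Graph coverings and twisted operators}, arXiv:2012.12575.

\bibitem[Gon22]{Gonet} S.~R.~Gonet, \emph{Iwasawa theory of Jacobians of graphs}, Algebr. Comb. \textbf{5} (2022), 827--848.

\bibitem[GT01]{GT} J.~L.~Gross and T.~W.~Tucker, \emph{Topological graph theory}, Dover, 2001.

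\bibitem[IMS26]{IMS} K.~Ishikawa, T.~Morifuji and M.~Suzuki, \emph{Twisted Alexander polynomials of a knot for group extensions}, arXiv:2605.13288.

\bibitem[Iwa81]{Iwasawa} K.~Iwasawa, \emph{Riemann--Hurwitz formula and $p$-adic Galois representations for number fields}, T\^ohoku Math. J. \textbf{33} (1981), 263--288.

\bibitem[Kat23]{K1} T.~Kataoka, \emph{Fitting ideals of Jacobian groups of graphs}, arXiv:2303.00447.

\bibitem[Kat25]{K2} T.~Kataoka, \emph{Kida's formula for graphs with ramifications}, Acta Arith. \textbf{221} (2025), no.~3; arXiv:2407.16934.

\bibitem[Kat26]{K3} T.~Kataoka, \emph{An Iwasawa-type asymptotic formula for multiple $\Z_p$-coverings of graphs}, arXiv:2606.03579.

\bibitem[Kid80]{Kida} Y.~Kida, \emph{$l$-extensions of CM-fields and cyclotomic invariants}, J. Number Theory \textbf{12} (1980), 519--528.

\bibitem[MS23]{MS} T.~Morifuji and M.~Suzuki, \emph{Twisted Alexander polynomials of knots associated to the regular representations of finite groups}, arXiv:2311.15484.

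\bibitem[Mur26]{Murakami} T.~Murakami, \emph{Iwasawa-type asymptotic formula and Kida-type formula for Bowen--Franks groups}, arXiv:2612.14360.

\bibitem[MV24]{MV} K.~McGown and D.~Valli\`eres, \emph{On abelian $\ell$-towers of multigraphs III}, Ann. Math. Qu\'e. \textbf{48} (2024), 1--19.

\bibitem[Neu99]{Neukirch} J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss. 322, Springer, 1999.

\bibitem[RV25]{RV} A.~Ray and D.~Valli\`eres, \emph{An analogue of Kida's formula in graph theory}, Pure Appl. Math. Q. (2025); arXiv:2209.04890.

\bibitem[Sin84]{Sinnott} W.~Sinnott, \emph{On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula}, Compositio Math. \textbf{53} (1984), 3--17.

\bibitem[Val21]{Vallieres} D.~Valli\`eres, \emph{On abelian $\ell$-towers of multigraphs}, Ann. Math. Qu\'e. \textbf{45} (2021), 433--452.

\end{thebibliography}
\end{document}
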